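\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Monotonicity for autonomous fractional ODEs]{An elementary proof of
monotonicity for one dimensional autonomous fractional ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34A08.}
\keywords{Fractional ODE, Caputo derivative, Volterra integral equation,
monotonicity, sliding method.}

\begin{abstract}
In this paper, we give a short proof of the theorem of Feng, Li, Liu and Xu
that solutions of the scalar equation $D_c^{\gamma}u=f(u)$, $0<\gamma<1$, are
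monotone. We compare the solution with its own time translates, and exclude a
first contact by an identity that follows from one elementary antiderivative.
The proof uses no differentiability of the solution, no resolvent kernel and no
Mittag-Leffler function. In particular, when $f(u(0))\neq 0$, every solution is
strictly monotone as soon as $f$ is continuous, whereas the original theorem
asks for a locally Lipschitz $f'$. Lastly, we use the same identity to show that
$f(u(t))$ and $u'(t)$ do not vanish.
\end{abstract}
\maketitle

\section{Introduction}

Derivatives of fractional order in time are a standard way to model systems with
memory. Among them, the Caputo derivative is the usual choice for initial value
problems (see \cite{kst06,diethelm10}), and Li and Liu \cite{liliu} extended it
to functions of low regularity. In this paper, we consider the autonomous
equation
\begin{equation}\label{eq:ode}
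D_c^{\gamma}u=f(u),\quad u(0)=u_0,
\end{equation}
where $\gamma\in(0,1)$, $u$ is real valued and $D_c^{\gamma}$ is the Caputo
derivative.

For $\gamma=1$, the sign of $f(u)$ is the sign of $u'$, and solutions are
monotone for this reason. For $\gamma<1$, a function with positive Caputo
derivative need not increase. Nevertheless, Feng, Li, Liu and Xu proved in
\cite[Theorem 3.4]{fllx} that if $f\in C^1$ and $f'$ is locally Lipschitz, then
the solution of \eqref{eq:ode} is monotone on its interval of existence, and
strictly so when $f(u_0)\neq0$.

Their proof has three steps. A regularity theorem of Miller and Feldstein
\cite{mf71} shows that $u'$ exists and solves a singular linear Volterra
equation. Following Weis \cite{weis75}, this equation is transformed with the
resolvent of the kernel $\lambda t^{\gamma-1}$. Finally, the resolvent is
positive because a Mittag-Leffler function is completely monotone. Feng and Li
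\cite[Section 2]{fengli} extended the result to completely positive kernels,
again by way of $u'$ and the resolvent. Recently, Shi and Zhou \cite{shizhou}
obtained monotonicity without smoothness in the case where $u_0>0$ and $-f$ is
continuous, strictly increasing and zero at the origin. Their argument goes
through mollification, compactness and uniqueness.

Our main result is a direct proof of the full theorem (see Theorem
\ref{thm:mon}) that needs none of these tools. The idea is to extend $u$ by $u_0$
to negative times and to compare $u(t+h)$ with $u(t)$. If $f(u_0)>0$ and $h>0$ is
small, the first function starts above the second. At a first contact, the two
would have the same value, and hence the same Caputo derivative by
\eqref{eq:ode}. This is impossible, because the past of one lies above the past
of the other. To justify the last step for a solution that is only known to be
continuous, we show in Lemma \ref{lmm:key} that
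\begin{equation}\label{eq:intro}
\Gamma(1-\gamma)f(u(t))=\lim_{\eps\to0^+}\gamma\int_0^{\infty}
\frac{u(t)-u(t-x)}{(x+\eps)^{1+\gamma}}\,dx .
\end{equation}

Both ideas have a history. Comparison with translates is the sliding method of
Berestycki and Nirenberg \cite{bn91}; see \cite{dwww} for its use in the space
variables of time fractional equations. The sign of a Caputo derivative at an
extremum was studied in \cite{luchko,alrefai} for differentiable functions and in
\cite[Section 2]{note} for continuous ones. Formula \eqref{eq:intro} is a variant
of Marchaud's inversion formula, which is usually stated with the integral
truncated to $x>\eps$ \cite[Sections 6 and 13]{skm}. Its validity for functions
with a continuous Caputo derivative was studied by Vainikko \cite{vainikko} and by
Webb \cite{webb}, who also derived a maximum principle from it. The constant
extension to negative times appears in \cite{acv}. What we add is the application
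of sliding to \eqref{eq:ode}, together with the observation that shifting the
kernel by $\eps$ reduces the inversion formula to a few lines of calculus. None of
the results just cited is used in our proofs.

The paper is arranged as follows. Section \ref{sec:pre} fixes the notion of
solution and the notation. Section \ref{sec:mon} contains the whole proof of the
monotonicity theorem. In Section \ref{sec:further}, we give two complements, on
the signs of $f(u(t))$ and of $u'(t)$.

\section{Preliminaries}\label{sec:pre}

\subsection{Solutions to \eqref{eq:ode}}
Throughout, $f$ is continuous on an interval $(\alpha,\beta)$ that contains $u_0$,
and $0<T\le\infty$. As in \cite{liliu,fllx}, we work with the integral form of the
equation.

\begin{definition}\label{def:sol}
A solution to \eqref{eq:ode} on $[0,T)$ is a continuous function
$u:[0,T)\to(\alpha,\beta)$ such that
\begin{equation}\label{eq:vol}
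u(t)=u_0+\frac{1}{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}f(u(s))\,ds,
\quad 0\le t<T.
\end{equation}
\end{definition}

For continuous $u$, Equation \eqref{eq:vol} is equivalent to \eqref{eq:ode} with
the generalized Caputo derivative of \cite{liliu}. If $f$ is locally Lipschitz,
there is a unique solution, with a maximal interval of existence $[0,T_b)$
\cite{liliu}. This is the solution considered in \cite{fllx}. We recall these
facts only to match the two settings; the arguments below use nothing but
Definition \ref{def:sol}.

\subsection{Notation}
We always set $u(t)=u_0$ for $t<0$. For $\eps>0$ and a function $v$ that is
bounded and continuous on $(-\infty,t]$, we denote
\begin{equation}\label{eq:M}
M_{\eps}v(t)=\gamma\int_0^{\infty}\frac{v(t)-v(t-x)}{(x+\eps)^{1+\gamma}}\,dx.
\end{equation}
The integral converges absolutely, since
$\gamma\int_0^\infty(x+\eps)^{-1-\gamma}dx=\eps^{-\gamma}$.

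\section{Monotonicity of solutions to \eqref{eq:ode}}\label{sec:mon}

In this section, we prove the following theorem. It contains
\cite[Theorem 3.4]{fllx} (take $T=T_b$), because a $C^1$ function is locally
Lipschitz.

\begin{thm}\label{thm:mon}
Suppose $f$ is continuous on $(\alpha,\beta)$, and let $u$ be any solution to
\eqref{eq:ode} on $[0,T)$.
\begin{enumerate}
\item If $f(u_0)>0$, then $u$ is strictly increasing on $[0,T)$. If $f(u_0)<0$,
then $u$ is strictly decreasing on $[0,T)$.
\item If $f(u_0)=0$ and $f$ is locally Lipschitz, then $u\equiv u_0$.
\end{enumerate}
\end{thm}

We first establish \eqref{eq:intro}, which is the only lemma we need.

\begin{lmm}\label{lmm:key}
Let $u$ be a solution to \eqref{eq:ode} on $[0,T)$. Then, for every $t\in(0,T)$,
\[
\lim_{\eps\to0^+}M_{\eps}u(t)=\Gamma(1-\gamma)f(u(t)).
\]
\end{lmm}

\begin{proof}
Put $F(y)=f(u(t-y))/\Gamma(\gamma)$, a continuous function on $[0,t]$. By
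\eqref{eq:vol},
\[
u(t-x)-u_0=\int_x^t(y-x)^{\gamma-1}F(y)\,dy,\quad 0\le x\le t,
\]
while $u(t-x)-u_0=0$ for $x>t$. For $y>0$, we have the elementary integral
\[
\gamma\int_0^y\frac{(y-x)^{\gamma-1}}{(x+\eps)^{1+\gamma}}\,dx
=\left[-\frac{1}{y+\eps}\Big(\frac{y-x}{x+\eps}\Big)^{\gamma}\right]_{x=0}^{x=y}
=\frac{\eps^{-\gamma}y^{\gamma}}{y+\eps}.
\]
Hence, by Fubini's theorem and the substitution $y=\eps z$,
\begin{align*}
M_{\eps}u(t)&=\eps^{-\gamma}\big(u(t)-u_0\big)
-\gamma\int_0^t\frac{u(t-x)-u_0}{(x+\eps)^{1+\gamma}}\,dx\\
&=\eps^{-\gamma}\int_0^t\Big(y^{\gamma-1}-\frac{y^{\gamma}}{y+\eps}\Big)F(y)\,dy
=\int_0^{t/\eps}\frac{z^{\gamma-1}}{1+z}\,F(\eps z)\,dz.
\end{align*}
By dominated convergence, the last integral tends to
$F(0)\int_0^{\infty}\frac{z^{\gamma-1}}{1+z}\,dz=F(0)\Gamma(\gamma)\Gamma(1-\gamma)$,
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
(1) We may assume $f(u_0)>0$; otherwise we replace $u$ by $-u$ and $f$ by
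$-f(-\,\cdot\,)$. Choose $\delta\in(0,T)$ such that $f(u(s))>0$ on $[0,\delta]$.
By \eqref{eq:vol}, $u>u_0$ on $(0,\delta]$. Fix $h\in(0,\delta]$ and define
\[
w(t)=u(t+h)-u(t),\quad t<T-h.
\]
Then $w=0$ on $(-\infty,-h]$ and $w>0$ on $(-h,0]$.

Suppose that $w$ has a zero in $(0,T-h)$, and let $\tau$ be the first one. Since
$u(\tau+h)=u(\tau)$, Definition \eqref{eq:M} gives
\[
M_{\eps}u(\tau)-M_{\eps}u(\tau+h)
=\gamma\int_0^{\tau+h}\frac{w(\tau-x)}{(x+\eps)^{1+\gamma}}\,dx.
\]
As $\eps\to0^+$, the left hand side tends to
$\Gamma(1-\gamma)\big(f(u(\tau))-f(u(\tau+h))\big)=0$ by Lemma \ref{lmm:key}. But
$w>0$ on $(-h,\tau)$, so the right hand side is positive and increases as $\eps$
decreases. This is a contradiction.

Therefore $u(t+h)>u(t)$ whenever $0<h\le\delta$ and $0\le t<T-h$. Any two points
of $[0,T)$ are joined by finitely many steps of length at most $\delta$, so $u$ is
strictly increasing.

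(2) This is the usual uniqueness argument. Suppose that
$t_0=\sup\{t\in[0,T): u=u_0 \text{ on } [0,t]\}$ is less than $T$. There is $L$
such that, for all small $h>0$, $|f(u(s))|\le L|u(s)-u_0|$ on $[t_0,t_0+h]$. Since
$f(u(s))=0$ on $[0,t_0]$, Equation \eqref{eq:vol} shows that
$m=\max_{[t_0,t_0+h]}|u-u_0|$ satisfies $m\le Lh^{\gamma}m/\Gamma(1+\gamma)$. For
small $h$ this forces $m=0$, contrary to the choice of $t_0$.
\end{proof}

\begin{rmk}
Part (1) does not rely on uniqueness of solutions. Part (2) fails for general
continuous $f$: if $f(u)=|u|^{1/2}$ and $u_0=0$, then
$u(t)=\big(\Gamma(1+\gamma)t^{\gamma}/\Gamma(1+2\gamma)\big)^2$ is a nonconstant
solution. We make no claim about monotonicity when $f(u_0)=0$ and $f$ is merely
continuous.
\end{rmk}

\section{Further properties of solutions}\label{sec:further}

The proof of Theorem \ref{thm:mon} is complete, and nothing in this section is
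needed for it. Here we show that Lemma \ref{lmm:key} also yields the other sign
information obtained in \cite{fllx}. By symmetry, we only treat $f(u_0)>0$.

\subsection{The sign of $f(u(t))$}
For locally Lipschitz $f$, it is shown in \cite[Theorem 3.3]{fllx} that
$f(u(t))\ge0$, and the strict inequality follows from the separation of solution
curves \cite[Section 4]{note}. Continuity of $f$ is in fact enough.

\begin{cor}\label{cor:sign}
Suppose $f$ is continuous and $f(u_0)>0$. Then every solution to \eqref{eq:ode} on
$[0,T)$ satisfies $f(u(t))>0$ for all $t\in[0,T)$.
\end{cor}

\begin{proof}
Let $t\in(0,T)$. By Theorem \ref{thm:mon}, $u(t)>u(t-x)$ for all $x>0$. Hence
$M_{\eps}u(t)$ is positive and increases as $\eps$ decreases. Its limit
$\Gamma(1-\gamma)f(u(t))$ is therefore positive.
\end{proof}

\subsection{The sign of $u'(t)$}
The argument in \cite{fllx} proves monotonicity by showing that $u'$ is positive.
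Sliding against a barrier recovers this, with only a Lipschitz condition on $f$.

\begin{pro}\label{pro:der}
Suppose $f$ is locally Lipschitz and $f(u_0)>0$. Let $u$ be the solution to
\eqref{eq:ode} on $[0,T)$, and let $b\in(0,T)$. Then there exists $c>0$ such that
\[
u(t+h)-u(t)\ge c\,h\,t^{\gamma}\quad\text{whenever } t>0,\ h>0,\ t+h\le b.
\]
In particular, $u'(t)>0$ at every $t\in(0,T)$ where $u$ is differentiable.
\end{pro}

\begin{proof}
Let $L$ be a Lipschitz constant of $f$ on $[u_0,u(b)]$. By Corollary
\ref{cor:sign} and \eqref{eq:vol}, there is $a>0$ such that
$u(s)-u_0\ge as^{\gamma}$ on $[0,b]$. The function $\varphi(t)=\max(t,0)^{\gamma}$
solves \eqref{eq:ode} with initial value $0$ and constant right hand side
$\Gamma(1+\gamma)$, so Lemma \ref{lmm:key} applies to it as well.

Fix $h\in(0,b)$ and set $w(t)=u(t+h)-u(t)$. By Theorem \ref{thm:mon},
$w(t)/t^{\gamma}$ is positive on $(0,b-h]$ and tends to $\infty$ as $t\to0^+$. It
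therefore attains a minimum $\eta>0$ at some $\tau\in(0,b-h]$. The function
$v=w-\eta\varphi$ is nonnegative on $(-\infty,\tau]$ and vanishes at $\tau$. As a
result,
\[
M_{\eps}u(\tau)-M_{\eps}u(\tau+h)+\eta M_{\eps}\varphi(\tau)=-M_{\eps}v(\tau)
\ge\frac{\gamma}{(\tau+h+\eps)^{1+\gamma}}\int_{-h}^{\tau}v(s)\,ds.
\]
We have $|f(u(\tau+h))-f(u(\tau))|\le Lw(\tau)\le Lb^{\gamma}\eta$. By Lemma
\ref{lmm:key}, the limit of the left hand side as $\eps\to0^+$ is at most $C\eta$,
where $C=\Gamma(1-\gamma)\big(Lb^{\gamma}+\Gamma(1+\gamma)\big)$. On the other
hand,
\[
\int_{-h}^{\tau}v(s)\,ds
=\int_{\tau}^{\tau+h}\big(u(s)-u_0\big)\,ds-\frac{\eta\,\tau^{1+\gamma}}{1+\gamma}
\ge\frac{ah(\tau+h)^{\gamma}-\eta(\tau+h)^{1+\gamma}}{1+\gamma}.
\]
Since $\tau+h\le b$, we conclude that
\[
C\eta\ge\frac{\gamma}{1+\gamma}\Big(\frac{ah}{b}-\eta\Big).
\]
Hence $\eta\ge ch$ with $c>0$ independent of $h$, which is the claim.
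\end{proof}

\end{document}
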